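# Entropy decay for the grand canonical Kac model from Han's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck and Bonetto proved that a Kac gas exchanging particles with a reservoir loses relative entropy at least at the rate $\rho$ at which a particle leaves. We give a one-page proof that uses no logarithmic Sobolev inequality and never differentiates the entropy. When one of $n$ particles leaves, the entropy of the velocities is multiplied by at most $1-1/n$. This is also the probability that a tagged particle stays, so the product of these factors has mean $e^{-\rho t}$. The proof applies to every initial state and shows that the number entropy and the velocity entropy contract separately. We also give short, independent proofs of Beck and Bonetto's theorems on the spectral gaps and on propagation of chaos.

## 1. The model and the main theorem

Fix $\mu,\rho>0$ and $\lambda\ge0$. Put $\alpha=\mu/\rho$ and $\gamma(dv)=e^{-\pi v^2}dv$. A configuration is a finite list of real velocities $\underline v=(v_1,\dots,v_N)$. It evolves by three kinds of jumps.

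- At rate $\mu$, a particle with velocity of law $\gamma$ is inserted at a uniformly chosen place in the list.
- Each particle leaves at rate $\rho$.
- Each pair collides at rate $\lambda/\alpha$: the vector $(v_i,v_j)$ is rotated by a uniform angle.

A *state* is a probability measure on $\bigsqcup_{N\ge0}\mathbb R^N$ that is invariant under permutations of the velocities. Let $f_t$ be the state at time $t$ and $N_t$ the number of particles. Since $N_t$ is at most $N_0$ plus the number of arrivals, there are finitely many jumps in bounded time.

The forward equation of this process is the master equation of [1]:

$$
\dot f_N=\frac\mu N\sum_{i}e^{-\pi v_i^2}f_{N-1}(\underline v\setminus v_i)+\rho(N+1)\int f_{N+1}(\underline v,w)\,dw+\frac\lambda\alpha\sum_{i<j}R_{ij}f_N-q_Nf_N .
$$

Here $R_{ij}$ averages over rotations of $(v_i,v_j)$, and $q_N=\mu+\rho N+\frac\lambda\alpha\binom N2$ is the total jump rate. The law $f_t$ is the only probability-valued solution. Indeed, using the integrating factor $e^{q_Nt}$ and iterating shows that any nonnegative solution dominates the sum over finite jump histories, which is $f_t$ and has mass one.

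Let $\pi_a$ denote the Poisson law of mean $a$. In the grand canonical state $\Gamma$, the number $N$ has law $\pi_\alpha$ and, given $N$, the velocities have the product law $\gamma^N$.

Write $D(P|Q)=\int\log(dP/dQ)\,dP$ for relative entropy, with value $+\infty$ unless $P\ll Q$. For a state $f$, let $p$ be the law of $N$ and $g_N$ the law of the velocities given $N$. Then

$$
S(f):=D(f|\Gamma)=\underbrace{D(p|\pi_\alpha)}_{S_{\rm num}(f)}+\underbrace{\sum_N p(N)\,D(g_N|\gamma^N)}_{S_{\rm vel}(f)} .
$$

**Theorem A.** *For every state $f_0$ and every $t\ge0$,*

$$
S_{\rm vel}(f_t)\le e^{-\rho t}S_{\rm vel}(f_0),\qquad S_{\rm num}(f_t)\le e^{-\rho t}S_{\rm num}(f_0).
$$

*In particular, $S(f_t)\le e^{-\rho t}S(f_0)$.*

### Previous results

The last inequality is Theorem 4 of Beck and Bonetto [1]. They prove it for initial densities satisfying
$$\sum_N N^2\int f_N\,\bigl(1+|\log(f_N/\Gamma_N)|\bigr)<\infty .$$
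They first justify differentiating the entropy. They then bound the entropy by its production, using coarse graining, tensorization, a binomial approximation and a two-point inequality.

That bound is the modified logarithmic Sobolev inequality for Poisson point processes, which Wu [2] proved by stochastic calculus. Semigroup proofs are due to Chafaï [3] for the Poisson law and to Dai Pra and Posta [4] for point processes. The simplest complete route I know from this literature has three stages:

1. Show that entropy production decays along the collisionless dynamics, and integrate over all time to obtain Wu's inequality.
2. Differentiate the entropy along the full dynamics, discard the collision term and apply Gronwall's lemma. A Trotter product formula can be used instead.
3. Justify these operations by approximation, since the jump rates and the logarithm are unbounded.

The bound on $S_{\rm num}$ alone is known. It is entropy decay for the $M/M/\infty$ queue [3], and is essentially Yu's thinning lemma [5]. Yu's proof uses a derivative formula and truncation. A recent proof by Kavvadias [6] uses the Poisson–Föllmer process.

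### What is new

The main contribution is the proof in Section 2, which has none of the three stages above. It applies one elementary lemma twice, directly to the process at time $t$. To my knowledge, the tagged-particle argument and the separate contraction of $S_{\rm vel}$ are new. The thinning lemma is not assumed: a colouring argument proves what is needed in a few lines.

The lemma is Han's inequality [7], and its proof is included. Inequalities of this type, and averaging over jump histories, have been used for Kac models with a fixed number of particles [8, 9, 10].

Sections 3 and 4 prove the other three theorems of [1]. They are not used in the proof of Theorem A. No result of [1] is used anywhere.

## 2. Proof of Theorem A

We use three basic properties of relative entropy.

- *Chain rule:* $D(P_{XY}|Q_{XY})=D(P_X|Q_X)+\mathbb E_P\,D(P_{Y|X}|Q_{Y|X})$.
- *Convexity:* $D(\mathbb E P_\omega|Q)\le\mathbb E\,D(P_\omega|Q)$.
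- *Data processing:* applying the same Markov kernel to $P$ and $Q$ does not increase $D(P|Q)$.

**Lemma (Han).** *Let $X_1,\dots,X_n$ be exchangeable real random variables, let $q$ be a probability measure on $\mathbb R$, and put $d_k=D(\mathrm{Law}(X_1,\dots,X_k)\,|\,q^k)$. If $d_n<\infty$, then $d_k\le\frac kn d_n$ for $0\le k\le n$.*

*Proof.* All $d_k$ are finite, and $d_0=0$. By the chain rule and exchangeability,

$$
d_k-d_{k-1}=\mathbb E\,D\bigl(\mathrm{Law}(X_1\mid X_2,\dots,X_k)\,\big|\,q\bigr).
$$

The law of $X_1$ given $X_2,\dots,X_k$ is an average of its laws given $X_2,\dots,X_{k+1}$. By convexity, the increments are nondecreasing. Hence so is their average $d_k/k$. ∎

In each half of the theorem we may assume that the right-hand side is finite.

### The velocities

Condition on the path $\omega=(N_s)_{0\le s\le t}$ of the particle number. The arrival and departure rates do not depend on the velocities, so given $\omega$ the process runs as follows. The initial velocities have law $g_{N_0}$. At each upward step of $\omega$, an independent Maxwellian particle is inserted. At each downward step, a uniformly chosen particle is deleted. Between steps, the particles collide as usual.

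The conditional law $g_s^\omega$ of the velocities at time $s$ is therefore exchangeable. Put $d(s)=D(g_s^\omega|\gamma^{N_s})$.

Collisions map $\gamma^n$ to $\gamma^n$, and insertion maps $\gamma^n$ to $\gamma^{n+1}$. By data processing, neither increases $d$. A departure from $n$ particles replaces the law by its $(n-1)$-particle marginal. By the lemma, this multiplies $d$ by at most $1-1/n$. Thus

$$
d(t)\le\sigma(\omega)\,d(0),\qquad \sigma(\omega)=\prod_{\text{departure times }s\le t}\Bigl(1-\frac1{N_{s-}}\Bigr).
$$

If $N_0=0$, then $d(0)=0$. Otherwise, tag one of the initial particles. Given $\omega$, the probability that it is still present at time $t$ is exactly $\sigma(\omega)$. Since it leaves at rate $\rho$,

$$
\mathbb E[\sigma(\omega)\mid N_0]=e^{-\rho t}.
$$

Finally, the law of the velocities given $N_t$ is an average of the laws $g_t^\omega$, and $d(0)$ depends only on $N_0$. By convexity,

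$$
S_{\rm vel}(f_t)\le\mathbb E\,d(t)\le\mathbb E[\sigma(\omega)\,d(0)]=e^{-\rho t}S_{\rm vel}(f_0).
$$

### The number of particles

Each initial particle survives to time $t$ independently with probability $e^{-\rho t}$. The surviving arrivals form an independent Poisson variable $Y$ of mean $\int_0^t\mu e^{-\rho s}ds=\alpha(1-e^{-\rho t})$. So

$$
N_t=\mathrm{Bin}(N_0,e^{-\rho t})+Y. \tag{1}
$$

Suppose first that $e^{-\rho t}=k/n$ is rational. Give each initial particle one of $n$ colours, independently and uniformly, and let $X_j$ count colour $j$. The $X_j$ are exchangeable, and $N_t$ has the law of $X_1+\dots+X_k+Y$.

If $N_0$ had law $\pi_\alpha$, the $X_j$ would be independent with law $q=\pi_{\alpha/n}$, and this sum would have law $\pi_\alpha$. Data processing, the lemma, and data processing again give

$$
S_{\rm num}(f_t)\le D\bigl(\mathrm{Law}(X_1,\dots,X_k)\,|\,q^k\bigr)\le\frac kn\,D\bigl(\mathrm{Law}(X_1,\dots,X_n)\,|\,q^n\bigr)\le\frac kn\,S_{\rm num}(f_0).
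$$

For general $t$, note that $N_s$ is a Markov chain with stationary law $\pi_\alpha$, so $S_{\rm num}(f_s)$ is nonincreasing. Apply the bound at times $s\uparrow t$ with $e^{-\rho s}$ rational. This proves Theorem A. ∎

### Remarks

1. The factor $e^{-\rho t}$ in the bound on $S$ is optimal for each $t$. Start from $p=\pi_\beta$ and $g_N=\gamma^N$. The state keeps this form, with $\beta_t=\alpha+(\beta-\alpha)e^{-\rho t}$, and $S(f_t)=\beta_t\log(\beta_t/\alpha)-\beta_t+\alpha$. Now let $\beta\to\infty$.

2. The collisions may be replaced, for each $N$, by any permutation-symmetric Markov evolution that preserves $\gamma^N$.

3. The velocity argument never used the value of the arrival rate. It works for any bounded rates $\mu_N$ depending on $N$. In particular, $S_{\rm vel}$ still contracts by $e^{-\rho t}$ if the number of particles is capped, a variant proposed in [1, Section 4].

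## 3. The spectral gaps

Let $\lambda>0$, and let $\mathcal H$ be the real space of symmetric functions in $L^2(\Gamma)$. We call its $N$-particle part the $N$th sector. The density $h=df/d\Gamma$ satisfies $\dot h=-Hh$, where $H=A+B$ and

$$
Ah(\underline v)=\rho\sum_i\bigl[h(\underline v)-h(\underline v\setminus v_i)\bigr]+\mu\int\bigl[h(\underline v)-h(\underline v,w)\bigr]\gamma(dw),\qquad B=\frac\lambda\alpha\sum_{i<j}(1-R_{ij}).
$$

Each operator is taken on its maximal domain. Let $L_m$ be the orthonormal Hermite polynomials for $\gamma$, and put

$$
I(u)=\alpha^{-1/2}\Bigl(\sum_iu(v_i)-\alpha\int u\,d\gamma\Bigr),\qquad e_m=I(L_m),\qquad \varepsilon=\frac{\lambda}{\sqrt\alpha}.
$$

**Theorem B.**

*(a) $H$ is self-adjoint and nonnegative, and $H1=0$. The bottom of its spectrum on $1^\perp$ is the eigenvalue $\rho$, with eigenspace $\mathrm{span}\{e_0,e_2\}$.*

*(b) Suppose $\alpha>64$ and $\rho>\lambda/4+\varepsilon$. Then the bottom $\delta$ of the spectrum on $\{1,e_0,e_2\}^\perp$ is a simple eigenvalue, and*

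$$
\rho+\lambda/4-\varepsilon\le\delta\le\rho+\lambda/4 .
$$

*On each sector, its eigenfunction is an even polynomial of degree at most four.*

Part (a) is Theorem 2 of [1]. Part (b) implies Theorem 3 of [1], which has $256$ and $2\varepsilon$ in place of $64$ and $\varepsilon$. We use the classical Poisson chaos decomposition [11], which underlies the Fock space construction in [1]. A single variance computation replaces the degree-by-degree estimates and the compactness argument used there.

*Proof.* **Self-adjointness.** Put $Jh=\mu\int h(\underline v,w)\gamma(dw)$. We have $\mu\pi_\alpha(N)=\rho(N+1)\pi_\alpha(N+1)$. Hence $J$ maps sector $N+1$ to sector $N$ with norm at most $\sqrt{\mu\rho(N+1)}$, and
$$A=\rho N+\mu-J-J^*.$$
Each $R_{ij}$ is an orthogonal projection, so $B$ is bounded and nonnegative on each sector. Therefore $J+J^*$ has relative bound zero with respect to both of the self-adjoint operators $\rho N+\mu$ and $\rho N+\mu+B$.

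By the Kato–Rellich theorem [12, Theorem X.12], a symmetric perturbation of relative bound less than one preserves self-adjointness, the domain and cores. So $A$ and $H$ are self-adjoint on $\mathrm{Dom}\,N$ and $\mathrm{Dom}\,N\cap\mathrm{Dom}\,B$ respectively. The functions supported on finitely many sectors form a core for both. These domains are maximal, because the maximal operator is the adjoint of the restriction to that core.

**The reservoir.** We use the Poisson moment formula, which follows directly from the definition of $\Gamma$:

$$
\mathbb E_\Gamma\sum_{i_1,\dots,i_k\text{ distinct}}\phi(v_{i_1},\dots,v_{i_k})=\alpha^k\int\phi\,d\gamma^k. \tag{2}
$$

It shows that $I$ is an isometry of $L^2(\gamma)$ onto a closed subspace $\mathcal H_1\subset1^\perp$. For bounded $u$, expand

$$
\Phi=e^{-z\alpha\int u\,d\gamma}\prod_i\bigl(1+zu(v_i)\bigr)=\sum_{k\ge0}z^kC_k(u).
$$

The series is dominated by $e^{|z|\|u\|_\infty(\alpha+N)}$, so it converges in $\mathcal H$. Substitution gives $A\Phi=\rho z\,\partial_z\Phi$, and hence $AC_k(u)=k\rho\,C_k(u)$.

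These eigenfunctions span a dense subspace. Indeed, a function $h$ orthogonal to all of them is orthogonal to $s^N\prod_i\phi(v_i)$ for all real $s$ and bounded $\phi$. Comparing powers of $s$ and polarizing in $\phi$ gives $h=0$.

Since $C_0=1$ and $C_1(u)=\sqrt\alpha\,I(u)$, we obtain
$$\mathcal H=\mathbb R1\oplus\mathcal H_1\oplus\mathcal H_{\ge2},$$
with $A=0$, $A=\rho$ and $A\ge2\rho$ on the three summands.

**The collisions.** For $u\in L^2(\gamma)$, put

$$
w=(1-R_{12})\bigl(u(v_1)+u(v_2)\bigr),\qquad Tu(v)=\int w(v,v')\,\gamma(dv').
$$

The function $w$ has mean zero and is unchanged when $u$ is centred, so $\|w\|^2\le2\|u\|^2$. Mehler's formula
$$\int L_m(v\cos\theta+v'\sin\theta)\,\gamma(dv')=\cos^m\theta\;L_m(v)$$
gives $TL_m=c_mL_m$, where $c_0=0$ and $c_m=1-2\int_0^{2\pi}\cos^m\theta\,\frac{d\theta}{2\pi}$ for $m\ge1$. Thus

$$
c_0=c_2=0,\qquad c_4=\tfrac14,\qquad c_m\ge\tfrac38\ \text{ for all other }m.
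$$

Now $BI(u)=\lambda\alpha^{-3/2}U$, where $U=\sum_{i<j}w(v_i,v_j)$. Grouping terms by their shared indices and using (2), we find

$$
\langle U,1\rangle=0,\qquad\langle U,I(u')\rangle=\alpha^{3/2}\langle Tu,u'\rangle,\qquad\|U\|^2=\alpha^3\|Tu\|^2+\tfrac12\alpha^2\|w\|^2 .
$$

So $\mathcal H_1\subset\mathrm{Dom}\,H$, and $BI(u)$ equals $\lambda I(Tu)$ plus a vector of $\mathcal H_{\ge2}$ of norm at most $\varepsilon\|u\|$.

**Part (a).** Write $h\in\mathrm{Dom}\,H\cap1^\perp$ as $h=I(u)+r$, with $u=\sum u_mL_m$ and $r\in\mathcal H_{\ge2}$. Since $B\ge0$, we have $\langle h,Hh\rangle\ge\rho\|h\|^2$. Equality forces $r=0$ and $\sum c_mu_m^2=0$, that is, $h\in\mathrm{span}\{e_0,e_2\}$. Conversely, $Be_0=Be_2=0$ because collisions conserve number and energy.

**Part (b).** Using $\langle r,Br\rangle\ge0$ and $2\|u\|\|r\|\le\|h\|^2$, we get

$$
\langle h,Hh\rangle\ge\sum_m(\rho+\lambda c_m)u_m^2+2\rho\|r\|^2-\varepsilon\|h\|^2. \tag{3}
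$$

Let $W=\{1,e_0,e_2\}^\perp$ and $b=\rho+\lambda/4$. By (3), $H\ge b-\varepsilon$ on $W$. If $h\in W$ is a unit vector orthogonal to $e_4$, then (3) and the hypotheses give

$$
\langle h,Hh\rangle\ge\min\{\rho+3\lambda/8,\ 2\rho\}-\varepsilon>b.
$$

Hence the spectral projection $\Pi=\mathbf 1_{[0,b]}(H)$ has rank at most one on $W$. Since $\langle e_4,He_4\rangle=b$, we have $\Pi e_4\ne0$. So $\delta\in[b-\varepsilon,b]$ is a simple eigenvalue with eigenfunction $\Pi e_4$.

Let $V$ be the closed subspace of functions that on each sector are polynomials of degree at most four, even in each variable. The operators $N$, $J$, $J^*$ and $B$ preserve this property. The projection onto $V$ therefore commutes with $H$ on the core, and hence with $\Pi$. Since $e_4\in V$, also $\Pi e_4\in V$. ∎

## 4. Propagation of chaos

Fix $\rho$ and $\lambda$, and consider a sequence of systems with $\alpha=\alpha_n\to\infty$. Define the measures

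$$
F_n^{(k)}=\alpha_n^{-k}\;\mathbb E\sum_{i_1,\dots,i_k\text{ distinct}}\delta_{(v_{i_1},\dots,v_{i_k})}.
$$

As in [1], a sequence of states is *chaotic with limit $F$* if two conditions hold. First, there is an $M$ such that $F_n^{(k)}$ has mass at most $M^k$ for all $n$ and $k$. Second, $F_n^{(k)}\to F^{\otimes k}$ weakly for each $k$.

Let $Q(F)$ be the image of $F(dv)F(dw)\frac{d\theta}{2\pi}$ under the map $(v,w,\theta)\mapsto v\cos\theta+w\sin\theta$.

**Theorem C** ([1, Theorem 5]). *If the initial states are chaotic with limit $F_0$, then the states at time $t$ are chaotic with limit $F_t$, where*

$$
\dot F_t=\rho(\gamma-F_t)+\lambda\bigl(Q(F_t)-F_t(\mathbb R)\,F_t\bigr). \tag{4}
$$

In place of the nested series expansions of [1], we use the standard martingale estimate for the empirical measure, written in Fourier variables following Bobylev [13].

*Proof.* We may assume $M\ge1$ and $\alpha\ge1$.

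**The limit equation.** Put $m_t=1+(F_0(\mathbb R)-1)e^{-\rho t}$, so that $m_t\le M$. Replace $F_t(\mathbb R)$ by $m_t$ in (4), and absorb the loss term $-(\rho+\lambda m_t)F_t$ into an integrating factor. The Picard iterates started from zero increase and have mass at most $m_t$, so they converge to a nonnegative solution. Its mass $y$ satisfies $\dot y=\rho(1-y)+\lambda y(y-m_t)$, so $y=m_t$ by uniqueness for this ODE. Thus $F_t$ solves (4). It has a density if $F_0$ does.

Its Fourier transform $z_t(\xi)=\int e^{i\xi v}F_t(dv)$ satisfies $\dot z=G[z]$, where

$$
G[z](\xi)=\rho\bigl(\hat\gamma(\xi)-z(\xi)\bigr)+\lambda\int_0^{2\pi}\bigl[z(\xi\cos\theta)z(\xi\sin\theta)-z(\xi)z(0)\bigr]\frac{d\theta}{2\pi}.
$$

We compare $z_t$ with $Z_t(\xi)=\alpha^{-1}\sum_je^{i\xi v_j(t)}$.

**Initial data and mass.** Expanding the square and using chaos for $k=1,2$ gives $\mathbb E|Z_0(\xi)-z_0(\xi)|^2\to0$, locally uniformly in $\xi$.

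Write $(N)_k=N(N-1)\cdots(N-k+1)$ and $a=e^{-\rho t}$. By (1),

$$
\mathbb E(N_t)_k=\sum_{j=0}^k\binom kj a^j\,\mathbb E(N_0)_j\,\bigl(\alpha(1-a)\bigr)^{k-j}\le(\alpha M)^k .
$$

This is the required mass bound at time $t$. It also bounds every moment of $Z_t(0)=N_t/\alpha$, uniformly in $n$ and $t$. Again by (1), uniformly in $t$,

$$
\mathbb E|Z_t(0)-m_t|^2\le\mathbb E|Z_0(0)-m_0|^2+O(1/\alpha)\to0. \tag{5}
$$

**Comparison.** The generator applied to $Z(\xi)$ equals $G[Z](\xi)$, except that the diagonal terms of the double sum over particles are absent. Those terms total at most $2\lambda N/\alpha^2$. Each jump changes $Z(\xi)$ by at most $4/\alpha$, and the mean jump rate is $\mathbb E\,q_{N_s}=O(\alpha)$. The martingale in Dynkin's formula therefore has variance $O(t/\alpha)$. Consequently,

$$
\mathbb E\Bigl|Z_t(\xi)-Z_0(\xi)-\int_0^tG[Z_s](\xi)\,ds\Bigr|=O(\alpha^{-1/2}),
$$

uniformly in $\xi$ and on bounded time intervals.

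Fix $R$, and put $\Delta(t)=\sup_{|\xi|\le R}\mathbb E|Z_t(\xi)-z_t(\xi)|$. We have $|z_t|\le M$ and $|Z_t|\le M+|Z_t(0)-m_t|$. So for $|\xi|,|\eta|\le R$,

$$
\mathbb E|Z_t(\xi)Z_t(\eta)-z_t(\xi)z_t(\eta)|\le2M\Delta(t)+\mathbb E\bigl[\,|Z_t(0)-m_t|\,(Z_t(0)+M)\bigr].
$$

The last term tends to zero uniformly in $t$, by (5) and the Cauchy–Schwarz inequality. Since $G[z](\xi)$ involves only frequencies of modulus at most $|\xi|$,

$$
\Delta(t)\le o(1)+(\rho+4\lambda M)\int_0^t\Delta(s)\,ds .
$$

Gronwall's lemma gives $\Delta(t)\to0$. By the moment bounds, $Z_t(\xi)\to z_t(\xi)$ in every $L^p$ with $p<\infty$.

Finally, terms with a repeated index contribute $O(1/\alpha)$ to $\mathbb E\prod_jZ_t(\xi_j)$. So at time $t$,

$$
\widehat{F_n^{(k)}}(\xi_1,\dots,\xi_k)=\mathbb E\prod_{j=1}^kZ_t(\xi_j)+O(1/\alpha)\longrightarrow\prod_{j=1}^kz_t(\xi_j).
$$

Lévy's continuity theorem gives $F_n^{(k)}\to F_t^{\otimes k}$ weakly. ∎

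## References

1. J. Beck and F. Bonetto, *Grand canonical evolution for the Kac model*, arXiv:2104.04997 (2021).
2. L. Wu, *A new modified logarithmic Sobolev inequality for Poisson point processes and several applications*, Probab. Theory Related Fields 118 (2000), 427–438.
3. D. Chafaï, *Binomial-Poisson entropic inequalities and the M/M/∞ queue*, ESAIM Probab. Stat. 10 (2006), 317–339.
4. P. Dai Pra and G. Posta, *Entropy decay for interacting systems via the Bochner–Bakry–Émery approach*, Electron. J. Probab. 18 (2013); arXiv:1205.4599.
5. Y. Yu, *Monotonic convergence in an information-theoretic law of small numbers*, IEEE Trans. Inform. Theory 55 (2009); arXiv:0810.5203.
6. I. Kavvadias, *Thinning operation via the Poisson–Föllmer process*, arXiv:2608.02927 (2026).
7. T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978), 133–156.
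8. F. Bonetto, M. Loss and R. Vaidyanathan, *The Kac model coupled to a thermostat*, J. Stat. Phys. 156 (2014); arXiv:1309.2715.
9. H. Tossounian and R. Vaidyanathan, *Partially thermostated Kac model*, J. Math. Phys. 56 (2015); arXiv:1501.06104.
10. F. Bonetto, A. Geisinger, M. Loss and T. Ried, *Entropy decay for the Kac evolution*, Comm. Math. Phys. 363 (2018); arXiv:1707.09584.
11. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
13. A. V. Bobylev, *The method of the Fourier transform in the theory of the Boltzmann equation for Maxwell molecules*, Dokl. Akad. Nauk SSSR 225 (1975).
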